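\documentclass[12pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Confirmation bias, inertia and the speed of learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents with confirmation bias cut their links to those who disagree with them and listen to themselves instead. This is known to slow down learning on a reversible network when every agent puts weight at least $1/2$ on her own belief. We show that $1/3$ is enough, and that no smaller weight is. With self-weights of at least $\delta<1/3$, bias can shorten the time to consensus, but by a factor of at most $\log 3/\log\frac{1}{1-2\delta}$. This factor is optimal when links may differ in whether they can be cut. We also find the exact threshold when links are only weakened. Two examples show that neither reversibility nor the influence weights in the measure of consensus can be dropped.
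\end{abstract}

\newpage
\begin{quote}
\singlespacing
\emph{\footnotesize The human understanding when it has once adopted an opinion \dots\ draws all things else to support and agree with it.}
\begin{flushright}
\footnotesize F. Bacon, \emph{Novum Organum}, Book I, Aphorism 46.
\end{flushright}
\end{quote}

\setstretch{1.2}

A society whose members stop listening to their opponents should take longer to agree. \citet{GL} formalize this idea. In their model, agents repeatedly average their neighbours' beliefs as in \citet{DeGroot}. An agent who finds a neighbour's initial belief too distant cuts the link and adds its weight to her self-link. Their main theorem says that the average consensus time rises with the strength of this bias, provided that the network is reversible and that everyone keeps at least half of her attention for herself. The second condition asks for a lot of inertia. It excludes, for instance, an agent who treats her own opinion and those of two friends equally.

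This paper asks how much inertia is needed, and what happens when there is less. Inertia matters because agents who defer too much to one another overshoot, so that their beliefs oscillate. Cutting links damps the oscillation, which helps learning. It also entrenches the agents who cut, which hinders learning. With self-weights of one half there is no oscillation. With smaller self-weights the two effects have to be weighed against each other.

Our main result does this for every reversible network and every level of inertia. If all self-weights are at least $1/3$, confirmation bias never speeds up learning. If they are at least $\delta\in(0,1/3)$, it can divide the consensus time by at most
\[
\frac{\log 3}{\log\bigl(1/(1-2\delta)\bigr)},
\]
up to rounding to whole periods. The bound holds for any number of agents, any initial beliefs and any tolerance. The threshold $1/3$ is optimal in the baseline model of \citet{GL}, where every link can be cut. The factor is optimal once some links are allowed to be immune to bias, as in their generalized model.

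Our second result concerns agents who only weaken their links. If each affected link loses at least a fraction $\alpha$ of its weight, the exact threshold for inertia is $\max\{1/3,(1-\alpha)/(2-\alpha)\}$. The known value $1/2$ is the limit as $\alpha\to0$.

Finally, we show that the remaining hypotheses are needed. Without reversibility, bias can speed up learning by an arbitrarily large factor, even if inertia is close to one and all agents have equal influence before and after links are cut. The measure of consensus must also take account of influence. The proof in \citet{GL} works with such a measure, but their theorem is stated for an unweighted one. The two agree on symmetric networks. We show that the unweighted statement fails on general reversible networks, and we give a corrected version.

\textbf{Literature review.} Three strands of work bear on our results.

\textbf{Social learning.} \citet{DVZ} and \citet{GJ} tie the speed of DeGroot learning to the second largest eigenvalue modulus of the network. The closest paper to ours is \citet{GL}. We take from it the model, its extension to weakened links, and the observation that bias preserves influence and raises every eigenvalue of a reversible network. That observation settles the question when no eigenvalue is negative, as they note. Our contribution is to deal with negative eigenvalues.

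\textbf{Comparison of Markov chains.} Moving weight from links to self-links gives the ordering of \citet{Peskun}, and the resulting eigenvalue inequalities are an instance of the comparison method of \citet{DSC}. \citet{LA} use the same inequalities to study how added links affect noisy consensus. Negative eigenvalues are usually either removed by making the chain lazy or bounded separately; see \citet{Greenhill}. \citet{FK} compare chains at every date, under a stochastic monotonicity assumption that we do not make. We are not aware of an earlier result that weighs the gain at the bottom of the spectrum against the loss at the top when links are severed.

\textbf{Link removal.} \citet{Etesami} studies which links to remove in order to delay averaging the most. \citet{ERS} show that adding a link can reduce the spectral gap when weights are renormalized, which is a different operation from ours. It is known that monotonicity can fail without reversibility: see \citet{Neal} for asymptotic variance and \citet{Wu} for synchronization. Our non-reversible example adapts the two-lane chain of \citet{DHN}.

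\section{Model}\label{model}

\paragraph{Agents and the network.} A society of $n\ge2$ agents is described by a row-stochastic matrix $T$, where $T_{ij}$ is the weight that $i$ gives to $j$. We take $T$ to be strongly connected and aperiodic. Its \emph{influence} vector $s$ is the unique probability vector with $sT=s$, and it is positive. The network is \emph{reversible} if $s_iT_{ij}=s_jT_{ji}$ for all $i,j$. In that case its eigenvalues are real, and we write them as $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n>-1$. For any network, $\rho(T)$ denotes the second largest eigenvalue modulus (SLEM).

\paragraph{Learning.} Agents start from beliefs $x_0\in[0,1]^n$. On network $T$, their beliefs at date $t$ are $T^tx_0$.

\paragraph{Confirmation bias.} Each pair of agents has a \emph{susceptibility} $\alpha_{ij}=\alpha_{ji}\in[0,1]$. The following rule is the generalized model in the Online Appendix of \citet{GL}.

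\begin{defn}
With confirmation bias of strength $q\in[0,1]$, agents learn on the network $T(q)$ given, for $i\ne j$, by
\[
T(q)_{ij}=\begin{cases}(1-\alpha_{ij})T_{ij}&\text{if }|x_{i0}-x_{j0}|>1-q,\\ T_{ij}&\text{otherwise.}\end{cases}
\]
The weight that an agent withdraws from others is added to her self-link.
\end{defn}

Thus $T(0)=T$. In the \emph{baseline model}, $\alpha_{ij}=1$ for all pairs. More generally, cutting is \emph{all-or-nothing} if every $\alpha_{ij}$ is $0$ or $1$. This allows for ties, such as family ties, that survive any disagreement.

\paragraph{Consensus time.} We measure how far the agents are from their long-run weights.

\begin{defn}\label{def:time}
If $T(q)$ is strongly connected with influence vector $s$, the \emph{average consensus time} at tolerance $\epsilon>0$ is
\[
\tau_q(\epsilon)=\min\Bigl\{t\ge1:\ \frac1n\sum_{i,j}\frac{s_i}{s_j}\bigl((T(q)^t)_{ij}-s_j\bigr)^2<\epsilon\Bigr\}.
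\]
The \emph{unweighted} time $\hat\tau_q(\epsilon)$ is defined in the same way without the factors $s_i/s_j$. If $T(q)$ is not strongly connected, both times are infinite.
\end{defn}

\paragraph{Discussion.} For a reversible network, the average in the definition of $\tau$ equals $\frac1n\sum_{k\ge2}\lambda_k^{2t}$. This is the quantity that \citet{GL} analyse in their proof, while $\hat\tau$ is the quantity in their statement. When all agents have equal influence, and in particular when $T$ is symmetric, $\tau=\hat\tau$. Section \ref{measure} returns to the difference.

\section{How inertia shapes the effect of bias}\label{main}
Section \ref{speed} contains the main result, for all-or-nothing cutting. Section \ref{partial} turns to links that are only weakened. All proofs are in the Appendix.

\subsection{Speed of learning}\label{speed}
Two numbers matter: a lower bound $\delta$ on self-weights, and a bound $\gamma$ on how negative the eigenvalues can be. For $\delta,\gamma\in[0,1)$, let
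\[
C(\delta,\gamma)=\begin{cases}1&\text{if }\gamma\le\delta,\\[1mm] \dfrac{\log\bigl((\gamma+2\delta)/3\bigr)}{\log\gamma}&\text{if }\gamma>\delta.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $T$ be reversible, with $T_{ii}\ge\delta$ for all $i$ and $\lambda_n\ge-\gamma$, and let cutting be all-or-nothing. Then for all initial beliefs, all $q\le q'$ and all $\epsilon>0$,
\[
\tau_q(\epsilon)\le\bigl\lceil C(\delta,\gamma)\,\tau_{q'}(\epsilon)\bigr\rceil .
\]
In particular, $\tau_q(\epsilon)$ is weakly increasing in $q$ whenever $\lambda_n\ge-\min_iT_{ii}$.
\end{thm}

Every reversible network satisfies the hypotheses for some $\delta$ and $\gamma$, including networks with no self-links. Self-weights of at least $\delta$ imply $\lambda_n\ge-(1-2\delta)$, so we also get a statement about inertia alone.

\begin{cor}\label{cor:third}
Let $T$ be reversible and let cutting be all-or-nothing.
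\begin{enumerate}
\item[(i)] If $T_{ii}\ge\frac13$ for all $i$, then $\tau_q(\epsilon)$ is weakly increasing in $q$ for every $\epsilon>0$.
\item[(ii)] If $T_{ii}\ge\delta$ for all $i$, where $0<\delta<\frac13$, then for all $q\le q'$ and $\epsilon>0$,
\[
\tau_q(\epsilon)\le\Bigl\lceil\frac{\log3}{\log(1/(1-2\delta))}\,\tau_{q'}(\epsilon)\Bigr\rceil .
\]
\end{enumerate}
\end{cor}

The factor in (ii) is about $1.20$ at $\delta=0.3$, $1.58$ at $\delta=0.25$ and $4.92$ at $\delta=0.1$.

To see where the number three comes from, suppose that everyone cuts links of total weight $d$. An oscillation of modulus $\gamma$ is damped to no less than $\gamma-2d$. But everyone now puts weight at least $\delta+d$ on herself, and in a large society this creates a form of disagreement that decays no faster than about $(\delta+d)^t$. The two rates meet at $(\gamma+2\delta)/3$, which improves on $\gamma$ only if $\gamma>\delta$. With $\gamma=1-2\delta$, this means $\delta<1/3$.

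This heuristic follows only two eigenvalues and treats all agents alike. The next result covers the whole spectrum, with no restriction on how influence and cut links are distributed. Define
\[
\kappa(\lambda)=\begin{cases}\lambda&\text{if }\lambda\ge0,\\ \min\bigl\{|\lambda|,\ (|\lambda|+2\delta)/3\bigr\}&\text{if }\lambda<0.\end{cases}
\]

\begin{prop}\label{prop:spectral}
Let $T$ be reversible with $T_{ii}\ge\delta\ge0$ for all $i$. Let $T'$ be obtained by severing any set of links in both directions and moving their weight to the self-links, and let $\lambda'_k$ be its eigenvalues. Then for every real $p\ge2$,
\[
\sum_{k=1}^n\kappa(\lambda_k)^p\le\sum_{k=1}^n|\lambda'_k|^p .
\]
Consequently $\rho(T')\ge\min\{\rho(T),(\rho(T)+2\delta)/3\}$, and $\rho(T')\ge\rho(T)$ if $\lambda_n\ge-\delta$.
\end{prop}

So the threshold of one third also applies if speed is measured by the SLEM, as in \citet{DVZ} and \citet{GJ}. We next show that Theorem \ref{thm:main} is tight. It suffices to consider $\gamma\le1-2\delta$, since $\lambda_n\ge-(1-2\delta)$ always holds.

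\begin{prop}\label{prop:sharp}
Let $0\le\delta<\gamma\le1-2\delta$ and $\gamma<1$. Each of the following holds for some initial beliefs and some symmetric network with $T_{ii}=\delta$ for all $i$ and $\lambda_n=-\gamma$.
\begin{enumerate}
\item[(i)] In the baseline model, $\tau_{1/4}(\epsilon)<\tau_0(\epsilon)$ for all small $\epsilon$.
\item[(ii)] Given any $C'<C(\delta,\gamma)$, for suitable all-or-nothing susceptibilities, $\tau_0(\epsilon)>C'\tau_{1/4}(\epsilon)$ for all small $\epsilon$.
\item[(iii)] In the baseline model, if $\gamma=1-2\delta$, then
\[
\lim_{\epsilon\to0}\frac{\tau_0(\epsilon)}{\tau_{1/4}(\epsilon)}=\frac{\log\bigl(\delta+(1-\delta)/\sqrt2\bigr)}{\log(1-2\delta)} .
\]
\end{enumerate}
\end{prop}

Part (i) shows that neither $1/3$ nor the condition $\lambda_n\ge-\min_iT_{ii}$ can be relaxed. Part (ii) shows that $C(\delta,\gamma)$ is the best factor for all-or-nothing cutting throughout the range. Its example uses immune links, and we have not determined the best factor below one third for the baseline model alone. Corollary \ref{cor:third} and part (iii) give its order: as $\delta\to0$, it lies between $(1+o(1))\frac{\log2}{4\delta}$ and $(1+o(1))\frac{\log3}{2\delta}$.

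\subsection{Weakened links}\label{partial}
An agent who merely weakens a link can damp an oscillation without becoming entrenched. The inertia that is needed therefore depends on how deep the cuts are.

\begin{thm}\label{thm:partial}
Let $\alpha\in(0,1]$, suppose that every $\alpha_{ij}$ is either zero or at least $\alpha$, and put
\[
\delta^*(\alpha)=\max\Bigl\{\frac13,\ \frac{1-\alpha}{2-\alpha}\Bigr\}.
\]
If $T$ is reversible and $T_{ii}\ge\delta^*(\alpha)$ for all $i$, then $\tau_q(\epsilon)$ is weakly increasing in $q$ for all initial beliefs and all $\epsilon>0$. This is false if $\delta^*(\alpha)$ is replaced by any smaller number, even for symmetric networks with $\alpha_{ij}=\alpha$ for all pairs.
\end{thm}

The threshold is strictly below $1/2$ for every $\alpha>0$, and it equals $1/3$ as soon as affected links lose half of their weight. It tends to $1/2$ as $\alpha\to0$. This explains why the value in \citet{GL} cannot be improved by an argument that uses only the direction in which weight moves. The proof of Theorem \ref{thm:partial} also gives a short, separate proof of Corollary \ref{cor:third}(i).

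\section{The remaining hypotheses}\label{limits}

\subsection{Reversibility}
Reversibility guarantees that bias leaves influence unchanged. One might hope that unchanged influence, together with enough inertia, is all that is needed. It is not.

\begin{prop}\label{prop:directed}
For every $\delta<1$ and every $K>0$, there are initial beliefs and a network with $T_{ii}\ge\delta$ for all $i$ such that, in the baseline model, $T$ and $T(1/4)$ are both strongly connected and doubly stochastic, and $\tau_0(\epsilon)>K\tau_{1/4}(\epsilon)$ for all small $\epsilon$.
\end{prop}

Influence is uniform here, so the same holds for $\hat\tau$. In the example, two opposed camps pass information around a circle in opposite directions. When the camps listen to each other, information keeps reversing direction and spreads slowly. When they communicate only through a few weak links to moderates, it travels around the circle quickly.

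\subsection{The measure of consensus}\label{measure}
Theorem 1 of \citet{GL} states that $\hat\tau_q(\epsilon)$ is weakly increasing in $q$ when $T$ is reversible and $T_{ii}\ge1/2$. Its proof replaces the unweighted distance by $\frac1n\sum_{k\ge2}\lambda_k^{2t}$. This step is valid for symmetric networks, but in general the eigenvectors are orthonormal only in the influence-weighted inner product. The statement itself fails.

\begin{prop}\label{prop:unweighted}
For every $\epsilon\in(0,1/2]$ and every $K>0$, there are initial beliefs and a reversible network with $T_{ii}\ge1/2$ for all $i$ such that, in the baseline model, $\hat\tau_0(\epsilon)>K\hat\tau_{1/4}(\epsilon)$.
\end{prop}

In the example, many followers are held back by one stubborn agent with almost no influence, and cutting her off lets them converge. For the unweighted time, the correct statement carries an adjustment for unequal influence.

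\begin{cor}\label{cor:unweighted}
Under the hypotheses of Theorem \ref{thm:main}, let $\omega=\frac12\bigl(\frac{\max_is_i}{\min_is_i}+\frac{\min_is_i}{\max_is_i}\bigr)$. Then
\[
\hat\tau_q(\omega\epsilon)\le\bigl\lceil C(\delta,\gamma)\,\hat\tau_{q'}(\epsilon)\bigr\rceil\qquad\text{for all $q\le q'$ and $\epsilon>0$.}
\]
\end{cor}

\section{Conclusion}
On a reversible network, confirmation bias slows down learning as long as each agent keeps a third of her attention for herself. With less inertia it can help, because it damps oscillations, and Theorem \ref{thm:main} gives the largest possible benefit. On non-reversible networks no amount of inertia limits the benefit.

Two questions about the range below the thresholds remain open. One is the best factor in the baseline model, where the set of cut links is dictated entirely by one-dimensional beliefs. The other is the best factor when links are only weakened.

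\singlespacing
\onehalfspacing
\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\newpage
\section{Proofs}
For real symmetric matrices, write $\langle X,Y\rangle=\tr(XY)$ and $\|X\|^2=\langle X,X\rangle$, and write $X\preceq Y$ if $Y-X$ is positive semi-definite. A scalar added to a matrix stands for that multiple of the identity. Let $y_+=\max\{y,0\}$. If $M$ has eigenvalues $\mu_1\ge\dots\ge\mu_n$, let $M_+$ be the matrix obtained by replacing each $\mu_k$ with $(\mu_k)_+$, and put
\[
\Phi(M)=\|M_+\|^2=\sum_k(\mu_k)_+^2 .
\]

\paragraph{Some existing results.} We use the following standard facts \citep{HJ}.
\begin{itemize}
\item If $X,Y\succeq0$, then $\langle X,Y\rangle\ge0$.
\item (Weyl) If $M\preceq M'$, then $\mu_k\le\mu'_k$ for all $k$.
\item (Interlacing) If in addition $M'-M$ has rank one, then $\mu'_k\le\mu_{k-1}$ for $k\ge2$.
\item (Gelfand) For any square matrix $M$ and any norm, the $t$th root of the norm of $M^t$ tends to the spectral radius of $M$.
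\end{itemize}
Both distances in Definition \ref{def:time} are squared norms of $(T(q)-T(q)^\infty)^t$. So if $T(q)$ is strongly connected, Gelfand's formula gives
\begin{equation}\label{eq:asym}
\lim_{\epsilon\to0}\frac{\tau_q(\epsilon)}{\log(1/\epsilon)}=\frac{1}{2\log\bigl(1/\rho(T(q))\bigr)},
\end{equation}
where the right-hand side is zero if the SLEM is zero.

\paragraph{Reversible networks.} For a reversible $T$, let $A$ be the symmetric matrix with entries
\[
A_{ij}=\sqrt{s_i/s_j}\;T_{ij}=\sqrt{T_{ij}T_{ji}}.
\]
It is similar to $T$, and $\sqrt s=(\sqrt{s_i})_i$ is a unit eigenvector for the eigenvalue $1$. Hence
\begin{equation}\label{eq:trace}
\sum_{i,j}\frac{s_i}{s_j}\bigl((T^t)_{ij}-s_j\bigr)^2=\bigl\|A^t-\sqrt s\sqrt s^{\,\top}\bigr\|^2=\sum_{k\ge2}\lambda_k^{2t}.
\end{equation}
If $T_{ii}\ge\delta$ for all $i$, with $\delta<1$, then $(T-\delta)/(1-\delta)$ is stochastic, so $\lambda_n\ge2\delta-1$.

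Suppose that the link between $i$ and $j$ loses a fraction $\alpha_{ij}$ of its weight in both directions. The new network is still in detailed balance with $s$, and its symmetric matrix is
\begin{equation}\label{eq:rankone}
A'=A+\xi uu^\top,\qquad \xi=\alpha_{ij}(T_{ij}+T_{ji}),\qquad u=\frac{\sqrt{T_{ij}}\,e_i-\sqrt{T_{ji}}\,e_j}{\sqrt{T_{ij}+T_{ji}}}.
\end{equation}
Here $u$ is a unit vector. So weakening links preserves $s$, and lowers neither the self-weights nor any eigenvalue. This is the observation of \citet{GL}.

For $q\le q'$, the network $T(q')$ arises from $T(q)$ by weakening links that are untouched in $T(q)$. If $T(q')$ is not strongly connected, then $\tau_{q'}=\hat\tau_{q'}=\infty$ and our upper bounds are trivial. Otherwise both networks are strongly connected, aperiodic and reversible, with influence vector $s$.

Finally, for $y\ge0$ and $p>2$,
\begin{equation}\label{eq:mixture}
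y^p=\frac{p(p-1)(p-2)}2\int_0^\infty(y-b)_+^2\,b^{p-3}\,db .
\end{equation}
An inequality between sums of $(y-b)_+^2$ that holds for all $b\ge0$ therefore gives the same inequality between sums of $y^p$ for all $p\ge2$. The case $p=2$ is $b=0$.

\paragraph{Two lemmas.} The first lemma collects general properties of $\Phi$. The second is the core of the paper. It bounds from below the rise at the top of the spectrum that is caused by severing links.

\begin{lem}\label{lem:phi}
Let $M$ and $M'$ be symmetric.
\begin{enumerate}
\item[(i)] If $0\preceq X\preceq M'-M$, then $\Phi(M')-\Phi(M)\ge2\langle X,M'\rangle-\|X\|^2$.
\item[(ii)] $\frac19\Phi(M+M')\le\Phi(M)+\frac18\Phi(M')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For any $Z\succeq0$ we have $2\langle Z,M'\rangle-\|Z\|^2\le2\langle Z,M'_+\rangle-\|Z\|^2\le\Phi(M')$. Take $Z=M_++X$. Since $\langle M_+,M\rangle=\Phi(M)$, this gives
\[
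\Phi(M')\ge\Phi(M)+2\langle M_+,M'-M-X\rangle+2\langle X,M'\rangle-\|X\|^2 ,
\]
and the second term on the right is non-negative.

(ii) We have $M+M'\preceq M_++M'_+$. Weyl's inequality, the triangle inequality and Cauchy--Schwarz give
\[
\Phi(M+M')\le\bigl(\|M_+\|+\|M'_+\|\bigr)^2\le(1+8)\bigl(\Phi(M)+\tfrac18\Phi(M')\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:key}
Let $T$ and $T'$ be as in Proposition \ref{prop:spectral}, with symmetric matrices $A$ and $A'$, and let $\Delta=A'-A$. For every $a>0$ and $b=\delta+a$,
\[
\Phi(A'-b)-\Phi(A-b)\ge\tfrac18\,\Phi(\Delta-2a).
\]
\end{lem}

\begin{proof}
Let $d_i=T'_{ii}-T_{ii}$ be the weight that agent $i$ cuts. The matrix $\Delta$ vanishes outside the rows and columns with $d_i>0$. All matrices introduced below are indexed by these agents, and are extended by zeros when paired with $A'$. Restricting $\Delta$ in this way does not change $\Phi(\Delta-2a)$.

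Let $P_{ij}=T_{ij}/d_i$ if the link between $i$ and $j$ is severed, and $P_{ij}=0$ otherwise. Then $P$ is stochastic, has zero diagonal, and satisfies $s_id_iP_{ij}=s_jd_jP_{ji}$. Put $p_{ij}=P_{ij}P_{ji}$. Let $G$ be the symmetric matrix with $G_{ii}=1$ and $G_{ij}=-\sqrt{p_{ij}}$ for $i\ne j$. It is similar to $I-P$. With $D=\diag(d_i)$, we therefore have
\[
0\preceq G\preceq2,\qquad G^2\preceq 2G,\qquad \Delta=D^{1/2}GD^{1/2}.
\]
Split the agents into $H=\{i:d_i>a\}$ and $L=\{j:0<d_j\le a\}$. For $i\in H$, define
\[
\beta_i=\sum_{j\in L}P_{ij}\,\frac{a-d_j}{2a-d_j}\in\bigl[0,\tfrac12\bigr],\qquad r_i=(d_i-a-a\beta_i)_+ .
\]
Set $r_j=0$ for $j\in L$. We show that $\frac14\sum_ir_i^2$ lies between the two sides of the inequality.

\medskip
\textbf{Step 1: $\Phi(\Delta-2a)\le2\sum_ir_i^2$.} We first bound $\Delta$ by a diagonal matrix, in the spirit of \citet{AM}. Let $B=\diag(B_i)$, where $B_i=2d_i(1-\beta_i)$ for $i\in H$ and $B_j=2a$ for $j\in L$. For a vector with entries $v_i=\sqrt{s_i}f_i$,
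\[
v^\top\Delta v=\sum_{\{i,j\}}s_id_iP_{ij}(f_i-f_j)^2 .
\]
If $i$ and $j$ are both in $H$ or both in $L$, use $(f_i-f_j)^2\le2f_i^2+2f_j^2$. If $i\in H$ and $j\in L$, use the Cauchy--Schwarz inequality
\[
(f_i-f_j)^2\le\frac{2a}{2a-d_j}f_i^2+\frac{2a}{d_j}f_j^2 .
\]
For $j\in L$ we have $2\le2a/d_j$, so the total coefficient of $s_jf_j^2$ is at most $2a$. Since $\frac{2a}{2a-d_j}=2\bigl(1-\frac{a-d_j}{2a-d_j}\bigr)$, the total coefficient of $s_if_i^2$ for $i\in H$ is $2d_i(1-\beta_i)$. Hence $\Delta\preceq B$.

Next we apply the usual argument for Jensen's trace inequality \citep[see][]{HP}. Let $Z=B^{-1/2}\Delta B^{-1/2}$ and $z_i=Z^{1/2}e_i$. Then $\sum_iz_iz_i^\top=Z\preceq I$ and $z_i^\top z_i=d_i/B_i$. The matrix $\Delta=B^{1/2}ZB^{1/2}$ has the same eigenvalues $\mu_k$ as $Z^{1/2}BZ^{1/2}=\sum_iB_iz_iz_i^\top$. If $v_k$ are orthonormal eigenvectors of the latter, then
\[
\mu_k=\sum_iB_i(v_k^\top z_i)^2,\qquad\sum_i(v_k^\top z_i)^2\le1 .
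\]
The function $y\mapsto(y-2a)_+^2$ is convex and vanishes at zero, so $(\mu_k-2a)_+^2\le\sum_i(B_i-2a)_+^2(v_k^\top z_i)^2$. Summing over $k$,
\[
\Phi(\Delta-2a)\le\sum_i(B_i-2a)_+^2\frac{d_i}{B_i}
=2\sum_{i\in H}(1-\beta_i)\Bigl(d_i-\frac{a}{1-\beta_i}\Bigr)_+^2\le2\sum_ir_i^2 ,
\]
where the last inequality uses $1/(1-\beta_i)\ge1+\beta_i$.

\medskip
\textbf{Step 2: a test matrix.} Put
\[
\eta_i=\frac{r_i}{4d_i}\in\bigl[0,\tfrac14\bigr],\qquad E=\diag(\eta_i),\qquad Y=GEG,\qquad X=D^{1/2}YD^{1/2}.
\]
Then $0\preceq Y\preceq G^2/4\preceq G$, so $0\preceq X\preceq\Delta$.

If $j\ne k$ and no link between $j$ and $k$ is severed, then $G_{jk}=0$. Every term of $Y_{jk}=\sum_i\eta_iG_{ij}G_{ik}$ is then non-negative. So $X$ can have negative entries only on severed links. The matrix $A'-\delta-D$ has non-negative entries and vanishes on severed links. Therefore $\langle X,A'-\delta-D\rangle\ge0$. As $Y_{jj}=\eta_j+\sum_ip_{ij}\eta_i$, this gives
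\[
\langle X,A'-b\rangle\ge\langle X,D-a\rangle=\sum_{i\in H}\eta_i\Bigl[d_i(d_i-a)+\sum_jp_{ij}d_j(d_j-a)\Bigr].
\]
For $j\in L$ we have $p_{ij}\le P_{ij}$ and $d_j\le a^2/(2a-d_j)$. So for $i\in H$,
\[
\sum_{j\in L}p_{ij}d_j(a-d_j)\le a^2\beta_i\le d_i\,a\beta_i .
\]
Since $\eta_id_i(d_i-a-a\beta_i)=r_i^2/4$, we conclude that
\begin{equation}\label{eq:linear}
\langle X,A'-b\rangle\ge\frac14\sum_ir_i^2+\sum_{i,j\in H}p_{ij}\,\eta_id_j(d_j-a).
\end{equation}

\medskip
\textbf{Step 3: the norm of $X$.} Let $F=\diag\bigl((d_j^2-a^2)_+\bigr)$. By the symmetry of $Y$,
\[
\|X\|^2=\sum_{j,k}d_jd_kY_{jk}^2\le\sum_{j,k}d_j^2Y_{jk}^2\le a^2\tr(Y^2)+\tr(FY^2).
\]
Using $G^2\preceq2G$ twice,
\[
\tr(Y^2)=\langle EG^2E,G^2\rangle\le2\langle EG^2E,G\rangle=2\langle G^2,EGE\rangle\le4\langle G,EGE\rangle
=4\sum_i\eta_i^2+4\sum_{i,j}p_{ij}\eta_i\eta_j .
\]
Also $Y^2=GEG^2EG\preceq4GE^2G$, so
\[
\tr(FY^2)\le4\sum_i\eta_i^2\Bigl(F_{ii}+\sum_jp_{ij}F_{jj}\Bigr).
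\]
Both $\eta$ and $F$ vanish on $L$, and $4\eta_i^2d_i^2=r_i^2/4$. Hence
\begin{equation}\label{eq:quadratic}
\|X\|^2\le\frac14\sum_ir_i^2+4\sum_{i,j\in H}p_{ij}\bigl[a^2\eta_i\eta_j+\eta_i^2(d_j^2-a^2)\bigr].
\end{equation}

\medskip
\textbf{Step 4: conclusion.} Lemma \ref{lem:phi}(i), with \eqref{eq:linear} and \eqref{eq:quadratic}, yields
\[
\Phi(A'-b)-\Phi(A-b)\ge\frac14\sum_ir_i^2+\sum_{i,j\in H}p_{ij}Q_{ij},
\]
where
\[
Q_{ij}=2\eta_id_j(d_j-a)-4\eta_i^2(d_j^2-a^2)-4a^2\eta_i\eta_j .
\]
For $i,j\in H$ we have $4\eta_i\le1-a/d_i$ and $d_j+a\le2d_j$. Thus $4\eta_i^2(d_j^2-a^2)\le2\eta_id_j(d_j-a)(1-a/d_i)$. Using also $d_j-a\ge4\eta_jd_j$,
\[
Q_{ij}\ge\frac{2a}{d_i}\,\eta_id_j(d_j-a)-4a^2\eta_i\eta_j\ge\eta_i\eta_j\Bigl(\frac{8ad_j^2}{d_i}-4a^2\Bigr).
\]
It follows that
\[
Q_{ij}+Q_{ji}\ge8a\,\eta_i\eta_j\Bigl(\frac{d_j^2}{d_i}+\frac{d_i^2}{d_j}-a\Bigr)\ge0,
\]
because one of the two fractions is at least $\max\{d_i,d_j\}>a$. Since $p_{ij}=p_{ji}$, we obtain $\Phi(A'-b)-\Phi(A-b)\ge\frac14\sum_ir_i^2$. Step 1 completes the proof.
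\end{proof}

\paragraph{Proof of Proposition \ref{prop:spectral}.}
By \eqref{eq:mixture}, the first claim follows if, for every $b\ge0$,
\begin{equation}\label{eq:goal}
\sum_k\bigl(\kappa(\lambda_k)-b\bigr)_+^2\le\sum_k\bigl(|\lambda'_k|-b\bigr)_+^2 .
\end{equation}

\textbf{Case 1: $b\le\delta$.} We have $\|A-b\|^2=\sum_i(T_{ii}-b)^2+\sum_{i\ne j}T_{ij}T_{ji}$. Let $\mathcal S$ be the set of ordered pairs whose link is severed, and let $d_i=\sum_{j:(i,j)\in\mathcal S}T_{ij}$. Then
\[
\|A'-b\|^2-\|A-b\|^2=\sum_i\bigl[2d_i(T_{ii}-b)+d_i^2\bigr]-\sum_{(i,j)\in\mathcal S}T_{ij}T_{ji}\ge0,
\]
because $\sum_id_i^2\ge\sum_{\mathcal S}T_{ij}^2\ge\sum_{\mathcal S}T_{ij}T_{ji}$. In other words, $\sum_k(\lambda_k-b)^2\le\sum_k(\lambda'_k-b)^2$.

The function $\varphi(y)=(|y|-b)_+^2-(y-b)^2$ equals $4by$ for $y\le-b$, equals $-(y-b)^2$ on $[-b,b]$, and vanishes for $y\ge b$. It is non-decreasing, so $\varphi(\lambda_k)\le\varphi(\lambda'_k)$ for each $k$. Adding these inequalities to the previous one, and using $\kappa(\lambda)\le|\lambda|$, gives \eqref{eq:goal}.

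\textbf{Case 2: $b=\delta+a$ with $a>0$.} For $\lambda<0$ we have $\kappa(\lambda)-b\le(-\lambda-b-2a)/3$. Also $-A-b-2a=(-A'-b)+(\Delta-2a)$. By Lemma \ref{lem:phi}(ii) and then Lemma \ref{lem:key},
\begin{align*}
\sum_k\bigl(\kappa(\lambda_k)-b\bigr)_+^2&\le\Phi(A-b)+\tfrac19\Phi(-A-b-2a)\\
&\le\Phi(A-b)+\Phi(-A'-b)+\tfrac18\Phi(\Delta-2a)\\
&\le\Phi(A'-b)+\Phi(-A'-b).
\end{align*}
The last line is the right-hand side of \eqref{eq:goal}.

For the claims about the SLEM, cancel the terms $\kappa(\lambda_1)^p=|\lambda'_1|^p=1$, take $p$th roots and let $p\to\infty$. This gives $\rho(T')\ge\max_{k\ge2}\kappa(\lambda_k)$. It remains to note that $\kappa(\lambda)\ge\min\{|\lambda|,(|\lambda|+2\delta)/3\}$ for all $\lambda$, and that $\kappa(\lambda)=|\lambda|$ for $\lambda\ge-\delta$. \hfill\qed

\paragraph{Proof of Theorem \ref{thm:main}.}
Write $C=C(\delta,\gamma)$, and note that $C\ge1$. We claim that
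\[
|\lambda|^C\le\kappa(\lambda)\qquad\text{for all }\lambda\in[-\gamma,1].
\]
As $|\lambda|^C\le|\lambda|$, we need only check that $y^C\le(y+2\delta)/3$ for $y\in[0,\gamma]$. If $\gamma\le\delta$, then $C=1$ and this is immediate. If $\gamma>\delta$, the inequality holds at $y=0$ and is an equality at $y=\gamma$. It then holds in between because $y^C$ is convex.

Let $\lambda_k$ and $\lambda'_k$ now denote the eigenvalues of $T(q)$ and $T(q')$. The network $T(q)$ has self-weights at least $\delta$ and eigenvalues at least $-\gamma$, and $T(q')$ arises from it by severing links. Let $t'=\tau_{q'}(\epsilon)$, which we may assume finite, and let $t=\lceil Ct'\rceil$. By the claim and Proposition \ref{prop:spectral},
\[
\sum_{k\ge2}\lambda_k^{2t}\le\sum_{k\ge2}|\lambda_k|^{2Ct'}\le\sum_{k\ge2}\kappa(\lambda_k)^{2t'}\le\sum_{k\ge2}(\lambda'_k)^{2t'}<n\epsilon .
\]
By \eqref{eq:trace}, $\tau_q(\epsilon)\le t$. For the last sentence of the theorem, take $\delta=\gamma=\min_iT_{ii}$. \hfill\qed

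\paragraph{Proof of Corollary \ref{cor:third}.}
Apply Theorem \ref{thm:main} with $\gamma=1-2\delta$, taking $\delta=1/3$ in part (i). \hfill\qed

\paragraph{Proof of Proposition \ref{prop:sharp}.}
For (i) and (ii), take two groups of $m$ agents, and pair each agent with a partner in the other group. Each agent puts weight $\delta$ on herself and weight $d$ on her partner. She spreads a total weight $w_1=(1+\gamma)/2-d$ evenly over the rest of the other group, and a total weight $w_2=(1-2\delta-\gamma)/2$ evenly over the rest of her own group. This network is symmetric.

Write vectors as pairs, with one component for each group. The vectors $(\mathbf 1,\mathbf 1)$ and $(\mathbf 1,-\mathbf 1)$ have eigenvalues $1$ and $-\gamma$. The vectors $(g,\pm g)$ with $g\perp\mathbf 1$ have eigenvalues
\[
\delta-\frac{w_2}{m-1}\pm\Bigl(d-\frac{w_1}{m-1}\Bigr).
\]
For both choices of $d$ below, these last eigenvalues lie strictly between $-\gamma$ and $\gamma$ when $m$ is large. Then $\lambda_n=-\gamma$ is simple and $\rho(T)=\gamma$.

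(i) Let $d=(1+\gamma)/(2m)$, so that $\lambda_2=\delta-w_2/(m-1)$. Give one agent belief $0$, her partner belief $1$, and everyone else belief $1/2$. At $q=1/4$ only the link between these two is affected. Suppose that it loses a fraction $\alpha\in(0,1]$ of its weight; the baseline model is $\alpha=1$. By \eqref{eq:rankone}, this adds a positive semi-definite matrix of rank one whose non-zero eigenvalue is at most $2d$. So $\lambda'_2\le\delta+2d<\gamma$ for large $m$. The added matrix does not annihilate $(\mathbf 1,-\mathbf 1)$, which spans the eigenspace of $\lambda_n$. Hence $\lambda'_n>-\gamma$. Therefore $\rho(T(1/4))<\rho(T)$, and \eqref{eq:asym} gives the claim.

(ii) Let $d=(\gamma-\delta)/3$. Give one group belief $0$ and the other belief $1$. Set $\alpha_{ij}=1$ for partners and $\alpha_{ij}=0$ otherwise. At $q=1/4$ exactly the links between partners are severed. The eigenvalues other than $1$ become
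\[
-\gamma+2d=-\frac{\gamma+2\delta}3\qquad\text{and}\qquad\delta+d-\frac{w_2\pm w_1}{m-1}.
\]
Since $\delta+d=(\gamma+2\delta)/3$, the SLEM tends to $(\gamma+2\delta)/3$ as $m\to\infty$. By \eqref{eq:asym}, the limit of $\tau_0(\epsilon)/\tau_{1/4}(\epsilon)$ as $\epsilon\to0$ tends to $C(\delta,\gamma)$.

(iii) Place four agents on a cycle, with beliefs $0,\frac12,\frac12,1$ in order. Each puts weight $\delta$ on herself and $(1-\delta)/2$ on each neighbour. The eigenvalues are $1,\delta,\delta,2\delta-1$, so $\rho(T)=1-2\delta$. At $q=1/4$ the cycle becomes a path, with eigenvalues $\delta+(1-\delta)\cos(k\pi/4)$ for $k=0,1,2,3$. Its SLEM is $\delta+(1-\delta)/\sqrt2$. Now apply \eqref{eq:asym}. \hfill\qed

\paragraph{Proof of Theorem \ref{thm:partial}.}
Let $\delta=\delta^*(\alpha)$ and $\gamma=1-2\delta$. We pass from $T(q)$ to $T(q')$ one link at a time. Every network along the way has self-weights at least $\delta$, and hence eigenvalues at least $-\gamma$. By \eqref{eq:trace} and \eqref{eq:mixture}, it suffices to show that for a single step $A'=A+\xi uu^\top$ as in \eqref{eq:rankone}, and every $b\ge0$,
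\begin{equation}\label{eq:onestep}
\Phi(A'-b)-\Phi(A-b)\ge\Phi(-A-b)-\Phi(-A'-b).
\end{equation}

Let $T$ be the network before the step, and let $w=(T_{ij}+T_{ji})/2\le1-\delta$. Then $\xi\ge2\alpha w$, and
\[
u^\top A'u=\frac{T_{ij}T_{ii}+T_{ji}T_{jj}-2T_{ij}T_{ji}}{2w}+\xi\ge\delta-(1-2\alpha)w .
\]
If $\alpha\ge1/2$, this is at least $\delta$, and $\delta\ge\gamma$ because $\delta\ge1/3$. If $\alpha<1/2$, it is at least $\delta-(1-2\alpha)(1-\delta)$, which is at least $\gamma$ because $\delta\ge(1-\alpha)/(2-\alpha)$. In both cases $u^\top A'u\ge\gamma$.

Put $c=\min\{\xi,(\gamma-b)_+\}$. By Lemma \ref{lem:phi}(i) with $X=cuu^\top$, the left-hand side of \eqref{eq:onestep} is at least $2c(\gamma-b)-c^2$. The right-hand side equals
\[
\sum_k\int_{\lambda_k}^{\lambda'_k}2(-y-b)_+\,dy .
\]
By interlacing, the intervals $[\lambda_k,\lambda'_k]$ have disjoint interiors. They lie in $[-\gamma,\infty)$, and their total length is $\tr A'-\tr A=\xi$. The integrand is non-increasing, so the sum is at most
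\[
\int_{-\gamma}^{-\gamma+\xi}2(-y-b)_+\,dy=2c(\gamma-b)-c^2 .
\]
This proves \eqref{eq:onestep}.

For sharpness, let $0<\delta<\delta^*(\alpha)$. If $\delta<1/3$, use the example in the proof of Proposition \ref{prop:sharp}(i), with $\gamma=1-2\delta$. Otherwise $\delta<(1-\alpha)/(2-\alpha)$. Take two agents with self-weights $\delta$ and beliefs $0$ and $1$. At $q=1/4$, the second eigenvalue moves from $-(1-2\delta)$ to $-(1-2\delta)+2\alpha(1-\delta)$. Since $0<\alpha(1-\delta)<1-2\delta$, its modulus falls strictly. By \eqref{eq:asym}, $\tau_{1/4}(\epsilon)<\tau_0(\epsilon)$ for all small $\epsilon$. \hfill\qed

\paragraph{Proof of Proposition \ref{prop:directed}.}
We may assume $\delta\ge0$. Let $m\ge3$, $p=(1-\delta)/3$ and $r=p/(3m)$. Agents are pairs $(x,\sigma)$ with $x\in\mathbb Z/m\mathbb Z$ and $\sigma\in\{+,0,-\}$. Their beliefs are $1$, $\frac12$ and $0$ for $\sigma=+$, $0$ and $-$ respectively.

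Agent $(x,\pm)$ puts weight $p$ on $(x\pm1,\pm)$, weight $h$ on $(x,\mp)$ and weight $r$ on $(x,0)$. Agent $(x,0)$ puts weight $r$ on each of $(x,+)$ and $(x,-)$. All remaining weight is on self-links. Let $T$ be the network with $h=p$. Then $T(1/4)$ is the network with $h=0$. Both are strongly connected and doubly stochastic, with self-weights greater than $\delta$.

For $\theta\in\frac{2\pi}m\mathbb Z$, the identity minus the network acts on vectors of the form $e^{\mathrm i\theta x}g_\sigma$ through the matrix
\[
M_\theta=\begin{pmatrix}w+r+h&-r&-h\\-r&2r&-r\\-h&-r&\bar w+r+h\end{pmatrix},\qquad w=p(1-e^{\mathrm i\theta}).
\]
These $m$ blocks account for all the eigenvalues. Note that $|w|^2=2p\operatorname{Re}w$.

\textbf{Without bias.} Take $h=p$ and $\theta=2\pi/m$. Let $\nu=r^2+2rp$, which is the value of each principal $2\times2$ minor of $M_0$. Then
\[
\det M_\theta=2\nu\operatorname{Re}w+2r|w|^2\in(0,\,4\nu\operatorname{Re}w].
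\]
The principal $2\times2$ minors of $M_\theta$ sum to $3\nu+2(3r+p)\operatorname{Re}w+|w|^2\ge3\nu$. So the reciprocals of the three eigenvalues of $M_\theta$ sum to at least $3/(4\operatorname{Re}w)$. One of these eigenvalues therefore has modulus at most $4\operatorname{Re}w\le2p\theta^2$. Hence
\[
\rho(T)\ge1-8\pi^2p/m^2 .
\]

\textbf{With bias.} Take $h=0$. The block $I-M_0$ has eigenvalues $1$, $1-r$ and $1-3r$. In every other block, $|w|\ge2p\sin(\pi/m)\ge4p/m=12r$. Let $\lambda$ be an eigenvalue of $I-M_\theta$ for such a block, with eigenvector $g$. Write $c_+=1-r-w$, $c_-=1-r-\bar w$ and $c_0=1-2r$. Each of these has modulus at most $1-r$, and
\[
(\lambda-c_\pm)g_\pm=rg_0,\qquad(\lambda-c_0)g_0=r(g_++g_-).
\]
Choose the sign for which $|g_\pm|$ is larger. This entry is non-zero, since otherwise $g=0$. The two equations then give $|\lambda-c_\pm|\,|\lambda-c_0|\le2r^2$. As $|c_\pm-c_0|\ge11r$, one factor is at least $11r/2$, so the other is less than $r/2$. Hence $|\lambda|\le1-r/2$, and
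\[
\rho(T(1/4))\le1-p/(6m).
\]
By \eqref{eq:asym}, the limit of $\tau_0(\epsilon)/\tau_{1/4}(\epsilon)$ as $\epsilon\to0$ grows at least linearly in $m$. Take $m$ large. \hfill\qed

\paragraph{Proof of Proposition \ref{prop:unweighted}.}
Fix $n>2/\epsilon$, and then fix $t_0\ge1$ with $2/n+2(9/16)^{t_0}<\epsilon$. Agent $1$ has belief $1/2$, agent $2$ has belief $1$, and the $n-2$ followers have belief $0$. For a small $\zeta>0$ and each follower $f$, set
\[
T_{f1}=T_{f2}=\tfrac14,\qquad T_{21}=\zeta,\qquad T_{2f}=\tfrac\zeta4,\qquad T_{12}=\zeta^2,\qquad T_{1f}=\tfrac{\zeta^2}4 .
\]
All remaining weight is on self-links, which are at least $1/2$ when $\zeta$ is small. The network is reversible, with $s$ proportional to $(1,\zeta,\zeta^2,\dots,\zeta^2)$. At $q=1/4$ the links between agent $2$ and the followers are severed, and the network stays connected.

Fix $t$ and let $\zeta\to0$. Then $s\to e_1$, and in both networks the rows of agents $1$ and $2$ in the $t$th power tend to $e_1$ and $e_2$. Their squared distances from $s$ tend to $0$ and $2$.

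Without bias, a follower's row tends to $2^{-t}e_f+\frac12(1-2^{-t})(e_1+e_2)$. Its squared distance from $e_1$ is $\frac12+\frac32\cdot4^{-t}$. So the unweighted average tends to a limit greater than $1/2\ge\epsilon$. This holds for every fixed $t$, so $\hat\tau_0(\epsilon)\to\infty$ as $\zeta\to0$.

With bias, a follower's row tends to $(3/4)^te_f+(1-(3/4)^t)e_1$. Its squared distance from $e_1$ is $2(9/16)^t$. So the limit of the unweighted average is at most $2/n+2(9/16)^t$. Hence $\hat\tau_{1/4}(\epsilon)\le t_0$ for all small $\zeta$. \hfill\qed

\paragraph{Proof of Corollary \ref{cor:unweighted}.}
For a reversible network, let $M=A^t-\sqrt s\sqrt s^{\,\top}$. Then $(T^t)_{ij}-s_j=\sqrt{s_j/s_i}\,M_{ij}$. As $M$ is symmetric,
\[
\sum_{i,j}\bigl((T^t)_{ij}-s_j\bigr)^2=\sum_{i,j}\frac12\Bigl(\frac{s_i}{s_j}+\frac{s_j}{s_i}\Bigr)M_{ij}^2 ,
\]
which lies between $\|M\|^2$ and $\omega\|M\|^2$. By \eqref{eq:trace}, $\hat\tau_q(\omega\epsilon)\le\tau_q(\epsilon)$ and $\tau_{q'}(\epsilon)\le\hat\tau_{q'}(\epsilon)$. Now apply Theorem \ref{thm:main}. \hfill\qed

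\end{document}
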